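\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\outdeg}{outdeg}

\title[The gonality sequence of curves on $\PP^1\times\PP^1$]{The gonality sequence of curves on $\PP^1\times\PP^1$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cools, D'Adderio, Jensen and Panizzut determined the least degree of a divisor of given rank on a smooth curve in $\PP^1\times\PP^1$. We give a one-page proof of their theorem, by pushing the divisor forward along one ruling and counting the summands of the resulting vector bundle on $\PP^1$. The proof works in every characteristic, and for generalized divisors on integral curves. The same count yields the gonality sequence of the metric complete bipartite graph.
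\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$, of any characteristic. For a smooth connected projective curve $C$ of genus $g$ over $k$, put
\[
d_r(C)=\min\{\deg(D)\mid D \text{ is a divisor on } C \text{ with } \rk(D)\geq r\},
\]
where $\rk(D)=h^0(\OO_C(D))-1$. Removing a point lowers the rank by at most one, so a divisor attaining the minimum has rank exactly $r$. The numbers $d_1(C),d_2(C),\ldots$ form the \emph{gonality sequence} of $C$ (see \cite{LM}). Only the terms with $r<g$ depend on more than the genus. For smooth plane curves, they are given by a theorem of Max Noether, whose proof was completed by Ciliberto \cite{Cil} and Hartshorne \cite{Har}.

This article concerns curves of bidegree $(m,n)$ on $S=\PP^1\times\PP^1$, that is, members of $|\OO_S(m,n)|$, where $m,n\geq1$. Their arithmetic genus is $g=(m-1)(n-1)$. For $0\leq r<mn$, let $I_r$ consist of the triples $(a,b,h)\in\ZZ^3$ with
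\[
0\leq a<m,\qquad 0\leq b<n,\qquad h=(a+1)(b+1)-1-r\geq0,
\]
and let $\delta_r(m,n)$ be the least value of $an+bm-h$ on $I_r$. Our aim is a short proof of the following theorem of Cools, D'Adderio, Jensen and Panizzut, who worked in characteristic zero.

\begin{thm}[{\cite[Theorem 2]{CDJP}}]\label{thm_main}
Every smooth curve $C\subset S$ of bidegree $(m,n)$ satisfies $d_r(C)=\delta_r(m,n)$ for $0<r<g$.
\end{thm}

In \cite[Section 5]{CDJP}, the lower bound is established in a more precise form, for generalized divisors on possibly singular curves. We recover this form too. The sheaf $\LL$ of a generalized divisor is torsion-free of rank one, and its degree is $\chi(\LL)+g-1$. We write $\LL(x,y)$ for $\LL\otimes\OO_S(x,y)$.

\begin{thm}\label{thm_integral}
Let $C\subset S$ be an integral curve of bidegree $(m,n)$. Let $\LL$ be a torsion-free sheaf of rank one on $C$, of degree $d\leq 2g-2$, with $h^0(\LL)=r+1\geq1$. Then $d\geq an+bm-h$ for some $(a,b,h)\in I_r$. If $H^0(\LL(-x,-y))\neq0$, where $0\leq x<m$ and $0\leq y<n$, then the triple can be chosen with $a\geq x$ and $b\geq y$.
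\end{thm}

\begin{rem}
In \cite[Section 5]{CDJP}, the letters $a$ and $b$ are interchanged, and the conditions $x<m$ and $y<n$ are left implicit. If either condition fails, no triple in $I_r$ has $a\geq x$ and $b\geq y$.
\end{rem}

The tropical counterpart of Theorem \ref{thm_main} concerns the complete bipartite graph $K_{m,n}$, viewed as a metric graph with edges of length one. Its genus is again $g$, and $d_r(K_{m,n})$ is defined as above, using the Baker--Norine rank.

\begin{thm}[{\cite[Theorem 4]{CDJP}}]\label{thm_graph}
The equality $d_r(K_{m,n})=\delta_r(m,n)$ holds for $0<r<g$.
\end{thm}

The proof of Theorem \ref{thm_main} in \cite{CDJP} follows Hartshorne. It is an induction on the bidegree, in which the divisor is moved to an auxiliary curve that may be singular. It therefore needs generalized divisors, an analysis of fixed components and a Bertini theorem, even when $C$ is smooth. Theorem \ref{thm_graph} is proved there by a separate combinatorial argument, and gives Theorem \ref{thm_main} for generic curves only.

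We use neither induction nor auxiliary curves. The direct image of $\LL$ under the first projection has the form $\bigoplus_{i=1}^n\OO_{\PP^1}(c_i-1)$. The positive $c_i$ add up to $h^0(\LL)$, the others add up to $-h^1(\LL)$, and no two of them differ by more than $m$. So if both signs occur, the largest $c_i$ is $p$, and $q$ of them are positive, then
\[
h^0(\LL)\leq pq\qquad\text{and}\qquad h^1(\LL)\leq(m-p)(n-q).
\]
By Riemann--Roch, this is the required lower bound on the degree. The only other inputs are the splitting of vector bundles on $\PP^1$ and the cohomology of line bundles on $\PP^1$ and on $S$.

The closest earlier work is that of Larson and Vemulapalli \cite{LV} on splitting types for smooth curves on Hirzebruch surfaces. For such curves, the bound $|c_i-c_j|\leq m$ is the case $\mathbb{F}_0$ of \cite[Corollary 1.9]{LV}, and multiplication maps are used to constrain splitting types in \cite[Section 5]{LV}. We prove the bound directly in a few lines (Lemma \ref{lem_spread}). To our knowledge, it has not been observed before that it determines the gonality sequence. Related ideas have been used for plane curves: Homma and Ohbuchi \cite{HO} studied Noether's theorem through variants of the base-point-free pencil trick, and Aono et al.\ \cite{A+} refined its analogue for complete graphs by means of splitting types.

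Sections \ref{sec_upper} and \ref{sec_sharp} contain the complete proofs of Theorems \ref{thm_main} and \ref{thm_integral}, followed by a description of all divisors of minimal degree. Sections \ref{sec_reduced} and \ref{sec_graph} are needed only for Theorem \ref{thm_graph}. No result of \cite{CDJP} or \cite{LV} is used.

\section{The upper bound for curves of bidegree $(m,n)$}\label{sec_upper}

Let $C\subset S$ be an integral curve of bidegree $(m,n)$. The projections $\pi_1,\pi_2\colon C\to\PP^1$ are finite of degrees $n$ and $m$ respectively, so $\OO_C(a,b)$ has degree $an+bm$.

\begin{lem}\label{lem_upper}
If $C$ is smooth and $0<r<g$, then $d_r(C)\leq\delta_r(m,n)$.
\end{lem}

\begin{proof}
We use the same divisors as \cite{CDJP}. Let $(a,b,h)\in I_r$. Since $a<m$, no nonzero form of bidegree $(a,b)$ vanishes on $C$. Thus $h^0(\OO_C(a,b))\geq(a+1)(b+1)=r+1+h$. Subtracting any $h$ points leaves a divisor of degree $an+bm-h$ and rank at least $r$.
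\end{proof}

Expanding both sides shows that every $(a,b,h)\in I_r$ satisfies
\begin{equation}\label{eq_identity}
an+bm-h=g+r-(m-1-a)(n-1-b).
\end{equation}
In particular, the triple $(m-2,n-2,g-1-r)$ gives
\begin{equation}\label{eq_special}
\delta_r(m,n)<g+r\qquad\text{for } 0<r<g.
\end{equation}

\section{Sharpness for curves of bidegree $(m,n)$}\label{sec_sharp}

Let $\LL$ be a torsion-free sheaf of rank one on the integral curve $C$. For Theorem \ref{thm_main}, it is enough to think of a line bundle on a smooth curve. The sheaf $\pi_{1*}\LL$ is torsion-free of rank $n$ on $\PP^1$, hence a vector bundle. By the Birkhoff--Grothendieck theorem (see \cite{HM} for an arbitrary field), it is a sum of line bundles:
\[
\pi_{1*}\LL\cong\bigoplus_{i=1}^n\OO_{\PP^1}(c_i-1),\qquad c_1\geq\cdots\geq c_n.
\]
Write $z^+=\max\{z,0\}$. As $\pi_1$ is finite, the projection formula gives
\begin{equation}\label{eq_cohomology}
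h^0(\LL(j,0))=\sum_{i=1}^n(c_i+j)^+,\qquad h^1(\LL(j,0))=\sum_{i=1}^n(-c_i-j)^+
\end{equation}
for all $j\in\ZZ$.

\begin{lem}\label{lem_spread}
We have $c_1-c_n\leq m$.
\end{lem}

\begin{proof}
By the K\"unneth formula, $H^1(\OO_S(m-1,0))$ and $H^2(\OO_S(-1,-n))$ vanish. The exact sequence
\[
0\to\OO_S(-1,-n)\to\OO_S(m-1,0)\to\OO_C(m-1,0)\to0
\]
therefore gives $H^1(\OO_C(m-1,0))=0$. By \eqref{eq_cohomology}, the sheaf $\LL(1-c_1,0)$ has a nonzero section. Since $C$ is integral, multiplication by this section is an injection
\[
\OO_C(m-1,0)\hookrightarrow\LL(m-c_1,0)
\]
whose cokernel has finite support. Hence $H^1(\LL(m-c_1,0))=0$. By \eqref{eq_cohomology}, this says that $c_n+m-c_1\geq0$.
\end{proof}

What remains is a count. We state it separately, because it will also serve for graphs.

\begin{lem}\label{lem_count}
Let $r$, $d$ and $c_1\geq\cdots\geq c_n$ be integers with $c_1-c_n\leq m$,
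\[
0<r+1\leq\sum_{i=1}^n c_i^+\qquad\text{and}\qquad 0<g+r-d\leq\sum_{i=1}^n(-c_i)^+.
\]
Put $a=c_1-1$, $b=\#\{i\mid c_i>0\}-1$ and $h=(a+1)(b+1)-1-r$. Then $(a,b,h)\in I_r$ and $d\geq an+bm-h$.
\end{lem}

\begin{proof}
Both sums are positive, so $c_1>0>c_n$. Hence $0\leq a\leq m-2$ and $0\leq b\leq n-2$. The $b+1$ positive $c_i$ are at most $a+1$, and the other $n-1-b$ lie between $a+1-m$ and $0$. Therefore
\[
r+1\leq(a+1)(b+1)\qquad\text{and}\qquad g+r-d\leq(m-1-a)(n-1-b).
\]
The first inequality says that $h\geq0$. By \eqref{eq_identity}, the second says that $d\geq an+bm-h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let $\LL$ be a line bundle of degree $d=d_r(C)$ with $h^0(\LL)=r+1$. By Lemma \ref{lem_upper} and \eqref{eq_special}, we have $d\leq\delta_r(m,n)<g+r$. Riemann--Roch gives $h^1(\LL)=g+r-d>0$. The hypotheses of Lemma \ref{lem_count} now hold, by Lemma \ref{lem_spread} and by \eqref{eq_cohomology} with $j=0$. So $d\geq\delta_r(m,n)$.
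\end{proof}

The main theorem is now proved. The refined statement follows from the same two lemmas.

\begin{proof}[Proof of Theorem \ref{thm_integral}]
The first assertion is the case $x=y=0$ of the second. We have $h^1(\LL)=g+r-d$. If this is zero, then $r\leq g-2$, and the triple $(m-1,n-1,mn-1-r)$ works by \eqref{eq_identity}.

Otherwise, Lemmas \ref{lem_spread} and \ref{lem_count} give a triple $(a,b,h)\in I_r$ with $d\geq an+bm-h$. We check that $a\geq x$ and $b\geq y$. By hypothesis, $\LL$ contains a copy of $\OO_C(x,y)$, hence copies of $\OO_C(x,0)$ and $\OO_C(0,y)$. The first gives $h^0(\LL(-x,0))>0$, so $a=c_1-1\geq x$ by \eqref{eq_cohomology}.

Let $s$ and $t$ be affine coordinates on the two factors of $S$. The function field of $C$ is generated by $t$ over $k(s)$, and has degree $n>y$ over $k(s)$. So the sections $1,t,\ldots,t^y$ of $\OO_C(0,y)$ give $y+1$ global sections of $\pi_{1*}\LL$ that are independent at the generic point of $\PP^1$. All global sections lie in the sum of the $b+1$ summands with $c_i>0$. Thus $b\geq y$.
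\end{proof}

The case of equality in Lemma \ref{lem_count} identifies the divisors of minimal degree.

\begin{cor}\label{cor_equality}
Let $C$ be smooth and $0<r<g$. The line bundles $\LL$ of degree $d_r(C)$ with $h^0(\LL)=r+1$ are exactly the bundles $\OO_C(a,b)(-E)$, where $(a,b,h)\in I_r$ attains $\delta_r(m,n)$ and $E$ is effective of degree $h$.
\end{cor}

\begin{proof}
These bundles qualify, by Theorem \ref{thm_main} and the proof of Lemma \ref{lem_upper}. Conversely, given $\LL$, take $(a,b,h)$ as in Lemma \ref{lem_count}. Then $\deg(\LL)=\delta_r(m,n)=an+bm-h$, so $h^1(\LL)=(m-1-a)(n-1-b)$. This forces all $n-1-b$ nonpositive $c_i$ to equal $a+1-m$. By \eqref{eq_cohomology}, we can write $\LL(-a,0)\cong\OO_C(Z)$ with $Z$ effective. Since $\omega_C\cong\OO_C(m-2,n-2)$, Serre duality and \eqref{eq_cohomology} give
\[
h^0(\OO_C(0,n-2)(-Z))=h^1(\LL(m-2-a,0))=n-1-b>0.
\]
As $H^1(\OO_S(-m,-2))=0$, every section of $\OO_C(0,n-2)$ is pulled back along $\pi_2$. So the left side is $(n-1-\deg T)^+$, where $T$ is the smallest effective divisor on $\PP^1$ with $\pi_2^*T\geq Z$. Hence $\deg T=b$, and $\LL\cong\OO_C(a,b)(-E)$ with $E=\pi_2^*T-Z$. Comparing degrees gives $\deg E=h$.
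\end{proof}

\section{Reduced divisors on the metric graph $K_{m,n}$}\label{sec_reduced}

Let $\Gamma=K_{m,n}$, with vertex classes $\{v_1,\ldots,v_m\}$ and $W=\{w_1,\ldots,w_n\}$. We assume $m,n\geq2$, since Theorem \ref{thm_graph} is otherwise empty. For a divisor $D$ on $\Gamma$, let $|D|$ be the set of effective divisors equivalent to $D$. By definition, $\rk(D)+1$ is the least degree of an effective divisor $E$ with $|D-E|=\emptyset$. Adding a point to $D$ therefore raises the rank by zero or one. The Riemann--Roch theorem \cite{BN,GK,MZ} states that
\[
\rk(D)-\rk(K_\Gamma-D)=\deg(D)+1-g,
\]
where $K_\Gamma$ is the canonical divisor.

\begin{defi}
Let $X\subset\Gamma$ be nonempty, closed and connected. For $z\in\partial X$, let $\outdeg_X(z)\geq1$ be the number of directions at $z$ that leave $X$. Call $X$ \emph{saturated} for $D$ if $D(z)\geq\outdeg_X(z)$ for all $z\in\partial X$. Given $p\in\Gamma$, the divisor $D$ is \emph{$p$-reduced} if it is effective away from $p$ and every saturated set contains $p$.
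\end{defi}

Each divisor $D$ is equivalent to a unique $p$-reduced divisor, which is effective if and only if $|D|\neq\emptyset$ (see \cite[Section 2]{Luo}).

The next lemma says that $W$ is a rank-determining set in the sense of Luo. We include a proof, which is his method \cite{Luo} specialized to $K_{m,n}$. On the finite graph, the rank algorithm of D'Adderio and Le Borgne \cite{DLB} likewise removes chips from one vertex class only.

\begin{lem}\label{lem_W}
For every divisor $D$ on $\Gamma$, there is an effective divisor $E$ of degree $\rk(D)+1$, supported on $W$, with $|D-E|=\emptyset$.
\end{lem}

\begin{proof}
Start with any effective $E$ of this degree with $|D-E|=\emptyset$. It suffices to show that any one point $p$ of $E$ can be replaced by a point of $W$. Let $D'$ be the $p$-reduced divisor equivalent to $D-E+(p)$. It is effective by the minimality of $\deg(E)$, and $D'(p)=0$ because $|D-E|=\emptyset$. Let $U$ be the component of $\Gamma\setminus\supp(D')$ containing $p$.

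Suppose that $U$ misses $W$. Then $U$ lies in the open star of some $v_i$, whose closure is a tree. So at each point of $\partial U$, exactly one direction leads into $U$. Since $\partial U\subset\supp(D')$, every component of the nonempty set $\Gamma\setminus U$ is saturated for $D'$. None of them contains $p$, a contradiction.

Hence there is a point $w\in U\cap W$. A saturated set for $D'$ contains $p$, and its boundary misses the connected set $U$, so it contains $w$. Thus $D'$ is $w$-reduced, and so is $D'-(w)$. The latter has coefficient $-1$ at $w$. Therefore $|D-E+(p)-(w)|=\emptyset$.
\end{proof}

\section{The gonality sequence of the metric graph $K_{m,n}$}\label{sec_graph}

Put $A=\sum_{j=1}^n(w_j)$ and $B=\sum_{i=1}^m(v_i)$. Firing the vertex $w_j$ shows that
\begin{equation}\label{eq_fire}
m(w_j)\sim B\qquad\text{for } j=1,\ldots,n.
\end{equation}
Both bounds come from this relation. We begin with the upper one.

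\begin{lem}\label{lem_graph_upper}
If $0<r<g$, then $d_r(\Gamma)\leq\delta_r(m,n)$.
\end{lem}

\begin{proof}
Let $(a,b,h)\in I_r$, and let $E=\sum e_j(w_j)$ be effective of degree less than $(a+1)(b+1)$. Put $t_j=\lfloor e_j/(a+1)\rfloor$. Then $\sum t_j\leq b$ and $e_j\leq a+(a+1)t_j\leq a+mt_j$. By \eqref{eq_fire},
\[
aA+bB-E\sim\sum_{j=1}^n(a+mt_j-e_j)(w_j)+\Big(b-\sum_{j=1}^n t_j\Big)B\geq0.
\]
Lemma \ref{lem_W} now gives $\rk(aA+bB)\geq(a+1)(b+1)-1=r+h$. Subtracting $h$ points leaves a divisor of degree $an+bm-h$ and rank at least $r$.
\end{proof}

The following lemma takes the place of the splitting of $\pi_{1*}\LL$ and of Lemma \ref{lem_spread}. The idea of bounding ranks by comparison with a divisor of degree $g-1$ and rank $-1$ is due to Baker and Norine \cite{BN}.

\begin{lem}\label{lem_graph_split}
Every divisor $D$ on $\Gamma$ is equivalent to a divisor $N+\sum_{j=1}^n c_j(w_j)$, where $\rk(N)=\rk(K_\Gamma-N)=-1$ and $c_i-c_j\leq m$ for all $i,j$.
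\end{lem}

\begin{proof}
Apply Lemma \ref{lem_W} to $D$ to obtain $E$, and then to $K_\Gamma-D+E$ to obtain $E'$. Put $N=D-E+E'$, so that $\rk(K_\Gamma-N)=-1$. Since $\rk(D-E)=-1$, Riemann--Roch gives
\[
\deg(E')=\rk(K_\Gamma-D+E)+1=g-1-\deg(D-E).
\]
Thus $\deg(N)=g-1$, and Riemann--Roch gives $\rk(N)=-1$.

The divisor $D-N$ is supported on $W$. Among the divisors $\sum c_j(w_j)$ equivalent to it, choose one that minimizes $\sum c_j^2$. By \eqref{eq_fire}, replacing $(c_i,c_j)$ by $(c_i-m,c_j+m)$, for $i\neq j$, preserves the class. It changes the sum of squares by $2m(m-c_i+c_j)$, so $c_i-c_j\leq m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_graph}]
Let $D$ have rank $r$ and degree $d=d_r(\Gamma)$. By Lemma \ref{lem_graph_upper} and \eqref{eq_special}, we have $d\leq\delta_r(m,n)<g+r$. Take $N$ and the $c_j$ from Lemma \ref{lem_graph_split}, and number the $w_j$ so that $c_1\geq\cdots\geq c_n$. Up to equivalence, $D$ is obtained from $N$ by adding $\sum c_j^+$ points and removing others. In the same way, $K_\Gamma-D$ is obtained from $K_\Gamma-N$ by adding $\sum(-c_j)^+$ points and removing others. Hence
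\[
r+1\leq\sum_{j=1}^n c_j^+,\qquad g+r-d=\rk(K_\Gamma-D)+1\leq\sum_{j=1}^n(-c_j)^+.
\]
Lemma \ref{lem_count} gives $d\geq\delta_r(m,n)$.
\end{proof}

\end{document}
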